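\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\title{The vanishing of coefficients of Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a very thin set of indices, which coefficients vanish in the expansion $\sum_na_nu^n$ of a Drinfeld modular form for a congruence subgroup of $\GL_r(\FF_q[\theta])$, in any rank $r\geq2$. With $O((\log X)^s)$ exceptions $n\leq X$, the answer depends only on $n$ modulo $(q-1)N$, where $N$ is the least power of the characteristic which is not smaller than the weight. In particular, no non-zero form of positive weight is lacunary.

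We then show that the residue classes carrying non-zero coefficients obey a rule on base $p$ digits. This gives the exact density of the non-zero coefficients of the discriminant, of its root $h$, of all the coefficient forms and of the Eisenstein series of weight $q^d-1$. In rank two we also obtain the size of almost all coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper answers, for Drinfeld modular forms, the question of how often the coefficients of a modular form vanish. In the classical theory the question goes back to Lehmer \cite{LEH}, who asked whether Ramanujan's $\tau(n)$ is ever zero. A series is called \emph{lacunary} if its non-zero coefficients have density zero. Serre \cite{SER} proved that a cusp form of integral weight at least two is lacunary exactly when it is a combination of forms with complex multiplication. He also proved that the integers $n$ with $\tau(n)\neq0$ have a positive density. By multiplicativity, this density is one if and only if $\tau$ never vanishes.

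The coefficients of Drinfeld modular forms were introduced by Goss \cite{GOS1} and first studied in depth by Gekeler \cite{GEK88}. They are indexed by integers while the Hecke operators are indexed by polynomials, and they are not Hecke eigenvalues. Serre's method therefore does not apply to them. Gekeler found congruence conditions on $n$ which force the $n$-th coefficients of the basic forms $g$ and $\Delta$ to vanish \cite{GEK88}, and he studied the growth of the coefficients of $\Delta$ in \cite{GEK99,GEK25}. Hecke operators give information at special indices, as in the works of Gallardo and L\'opez \cite{GAL} and of Armana \cite{ARM}. For the forms of higher rank, whose theory is due to Basson, Breuer and Pink \cite{BBP} and to Gekeler \cite{GEK17}, closed formulas for the first coefficients were recently given in \cite{GEK26}. There the expansions of the Eisenstein series and of the coefficient forms are described as sparse, in contrast with that of the form $h$.

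As far as we know, it has remained open whether lacunary Drinfeld modular forms exist, and the density of the non-zero coefficients has not been determined for any of the basic forms. We settle both points, in every rank. It turns out that the sparseness seen in the first terms does not persist.

\subsection{The forms and their expansions}\label{forms}

Let $\FF_q$ be a finite field of characteristic $p$. We write $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$, and we let $\CC_\infty$ be a completed algebraic closure of $K_\infty$, with $|\theta|=q$.

We use homogeneous coordinates. Thus $\Omega^r$ is the set of $\omega=(\omega_1,\ldots,\omega_r)\in\CC_\infty^r$ with $K_\infty$-linearly independent entries. It is a smooth connected rigid analytic space on which $\GL_r(K)$ acts linearly. For $r\geq 2$ we put $\omega'=(\omega_2,\ldots,\omega_r)$, $\Lambda'=A\omega_2+\cdots+A\omega_r$ and
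$$x=e_{\Lambda'}(\omega_1)=\omega_1\prod_{0\neq\lambda\in\Lambda'}\Big(1-\frac{\omega_1}{\lambda}\Big),\qquad u=\frac1x .$$
A \emph{modular form of weight $k$} is a holomorphic function $f:\Omega^r\to\CC_\infty$, homogeneous of degree $-k$ and invariant under some principal congruence subgroup $\Gamma(\mathfrak n)$, such that $f\circ\gamma$ is holomorphic at infinity for all $\gamma\in\GL_r(A)$; see \cite{BBP}. Forms of any type for any congruence subgroup are included. We always suppose that $f$ is $\Lambda'$-periodic in $\omega_1$. This costs no generality, because it holds after the substitution $\omega_1\mapsto a\omega_1$ with $a$ a generator of $\mathfrak n$. Then, for each $\omega'$ and for $u$ small enough,
\begin{equation}\label{expansion}
f(\omega)=\sum_{n\geq0}a_n(\omega')u^n ,
\end{equation}
with $a_n$ holomorphic on $\Omega^{r-1}$. The notation $a_n=0$ means that this function vanishes identically.

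When $r=2$ we take $\omega=(\widetilde\pi z,\widetilde\pi)$, where $z\in\CC_\infty\setminus K_\infty$ and $\widetilde\pi$ is the Carlitz period. Then $x=\exp_C(\widetilde\pi z)$, with $\exp_C$ the Carlitz exponential, and the $a_n$ are the usual constants of \cite{GEK88}.

The \emph{basic forms} for $\GL_r(A)$ are the following. The Eisenstein series $E_k$ is the sum of $\lambda^{-k}$ over the non-zero elements of $\Lambda=A\omega_1+\Lambda'$. The coefficient forms $g_1,\ldots,g_r$ define the Drinfeld module $\theta+g_1\tau+\cdots+g_r\tau^r$ attached to $\Lambda$, and $\Delta=g_r$ is the discriminant. Finally $h$ is the form of type one with $h^{q-1}=(-1)^{r-1}\Delta$.

\subsection{Coefficients as moments}

For fixed $\omega'$, a modular form is a function of $x$ which is holomorphic outside a compact set and grows polynomially near that set. Its residues define a distribution of finite order, and the $a_n$ are the moments of this distribution. The use of residues is due to Teitelbaum \cite{TEI}, and Goss \cite{GOS2} integrated $p$-adic powers against the resulting measures.

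Two features of characteristic $p$ then enter. First, an $N$-th power is so flat that it can be integrated by plain Riemann sums against a distribution of order less than $N$. This is a variant of the construction of Amice and V\'elu \cite{AMI} and Vishik \cite{VIS}, and it explains the modulus in our results. Second, the $p$-th power map lets us attach to each residue class modulo $p^\ell$ a finite-dimensional space of test functions, which has to shrink whenever the set of zero moments branches. This step is modelled on Derksen's treatment of linear recurrence sequences \cite{DER}, which are the moments of distributions with finite support.

\subsection{Statement of the results}

Let $f\neq0$ be a modular form of rank $r\geq2$ and weight $k\geq1$, with expansion (\ref{expansion}). Let $N$ be the least power of $p$ with $N\geq k$, and let
$$M=(q-1)N.$$
We call a residue class modulo $M$ \emph{active} if it contains an index $n\geq1$ with $a_n\neq0$. An integer $n\geq1$ is called active if its class is. Thus $a_n=0$ for every $n\geq1$ which is not active. Our main result is that the converse is almost true.

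\medskip

\noindent{\bf Theorem A.} {\em There is at least one active class, and there exists $s=s(f)$ such that
$$\#\{n\leq X:\ n\text{ is active and }a_n=0\}=O\big((\log X)^s\big).$$
In particular, the indices of the non-zero coefficients of $f$ have a natural density. It is a positive multiple of $1/M$, hence larger than $1/((q-1)pk)$, and $f$ is not lacunary.}

\medskip

To find the active classes it is often enough to know a single coefficient. For integers $i,y\geq0$ we write $i\preceq y$ if every base $p$ digit of $i$ is at most the corresponding digit of $y$. By Lucas' theorem this means that $\binom yi\neq0$ in $\FF_p$. We denote by $\langle n\rangle_N$ the residue of $n$ in $\{0,\ldots,N-1\}$.

\medskip

\noindent{\bf Theorem B.} {\em If $n_1$ is active, then so is every $n\geq1$ with $n\equiv n_1\pmod{q-1}$ and $\langle n_1-1\rangle_N\preceq\langle n-1\rangle_N$. For instance, if $a_1\neq0$, all $n\equiv1\pmod{q-1}$ are active.}

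\medskip

For the basic forms the outcome does not depend on the rank.

\medskip

\noindent{\bf Theorem C.} {\em For every $q$ and every $r\geq2$, the active integers of the basic forms and the densities of their non-zero coefficients are as follows.}
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{Form}&\text{Active integers }n&\text{Density}\\ \hline
h& n\equiv1\ (q-1)&\frac1{q-1}\\
g_1,\ldots,g_{r-1},\Delta& n\equiv0\ (q-1)\ \text{ and }\ n\equiv0,-1\ (q)&\frac{2}{q(q-1)}\\
E_{q^d-1},\ d\geq1& n\equiv0\ (q-1)\ \text{ and }\ n\equiv0,-1,-q,\ldots,-q^{d-1}\ (q^d)&\frac{d+1}{q^d(q-1)}
\end{array}
$$

\medskip

So Gekeler's congruence conditions account for all the vanishing coefficients of $\Delta$ with index up to $X$, apart from $O((\log X)^s)$ of them. This answers Lehmer's question for $\Delta$ in the sense of density. The forms $h^{p^j}$ show that the lower bound for the density in Theorem A has the right order in $k$.

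In rank two, most active coefficients are about as large as they can be.

\medskip

\noindent{\bf Theorem D.} {\em Let $r=2$. Then $|a_n|=O(q^{n/(q-1)})$, and there exists $s=s(f)$ such that, for all $X\geq1$ and $T\geq2$,
$$\#\big\{n\leq X:\ n\text{ is active and }|a_n|\leq q^{\frac n{q-1}-T}\big\}=O\Big(\Big(1+\frac XT\Big)(\log T)^s\Big).$$}

\medskip

The exceptions in Theorem A cannot be dispensed with. In \S\ref{perspectives} we give a form for which their number is at least of order $\log X$. We do not decide whether $\Delta$ has finitely many of them.

The tools are collected in \S\ref{preliminaries}. In \S\ref{moments} we prove a general theorem on Laurent coefficients, in which modularity plays no part. Modularity is used in \S\ref{digits} to obtain the digit rule, and the four theorems are deduced in \S\ref{proofs}.

\section{Preliminaries}\label{preliminaries}

\subsubsection*{Notation}
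\begin{itemize}
\item $L=\FF_q((\varpi))$ is a closed subfield of $\CC_\infty$, with $0<|\varpi|<1$, and $\OO=\FF_q[[\varpi]]$.
\item A \emph{ball} is a set $B=\{x\in L:|x-x_0|\leq\delta\}$ with $x_0\in L$ and $\delta=\delta(B)\in|L^\times|$.
\item $\Lip(g)$ is the least Lipschitz constant of a function $g$ on its domain.
\item $v_p$ is the $p$-adic valuation of the integers.
\item The constants implied by $O$ and $\ll$ may depend on the form, function or distribution under study.
\end{itemize}

\subsubsection*{Contents of the section}
We first view a modular form as a function of $x$ and bound its growth. We then recall residues, and we construct the integral that we need.

\subsection{Growth near the boundary}

Fix $\omega'\in\Omega^{r-1}$ and let $W=K_\infty\omega_2+\cdots+K_\infty\omega_r$. Since $W/\Lambda'$ is compact, so is
$$J=e_{\Lambda'}(W).$$
The function $e_{\Lambda'}$ identifies the rigid space $(\CC_\infty\setminus W)/\Lambda'$ with $\CC_\infty\setminus J$. Hence
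$$f(\omega_1,\omega')=F(x)$$
for a function $F$ which is holomorphic on the connected rigid space $\PP^1(\CC_\infty)\setminus J$. Its expansion at infinity is $\sum_n a_n(\omega')x^{-n}$.

\begin{Lemma}\label{growth}
We have $|F(x)|\ll\max\{1,\dist(x,J)^{-k}\}$.
\end{Lemma}

\begin{proof}
We use the following structure theorem: the modular forms invariant under $\GL_r(A)$ are the isobaric polynomials in $E_{q-1},\ldots,E_{q^r-1}$ (\cite{GOS1} for $r=2$, and \cite{BBP,GEK17} in general). Let $m(\Lambda)$ be the least absolute value of a non-zero element of a lattice $\Lambda$. Clearly $|E_j(\omega)|\leq m(\Lambda)^{-j}$, so every $\GL_r(A)$-invariant form of weight $j$ is $O(m(\Lambda)^{-j})$.

Now $f$ is a root of the polynomial $\prod_\gamma(Y-f\circ\gamma)$, where $\gamma$ runs over $\Gamma(\mathfrak n)\backslash\GL_r(A)$. The $i$-th coefficient of this polynomial is a $\GL_r(A)$-invariant form of weight $ik$. Therefore $|f(\omega)|\ll m(\Lambda)^{-k}$.

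Let $\delta=\dist(\omega_1,W)$. For $0\neq a\in A$ and $\lambda\in\Lambda'$ we have $|a\omega_1+\lambda|\geq\delta$, so $m(\Lambda)\geq\min\{\delta,m(\Lambda')\}$. The additive map $e_{\Lambda'}$ is isometric on the open disc of radius $m(\Lambda')$ about $0$. Hence $\dist(x,J)\leq\delta$ whenever $\delta<m(\Lambda')$. In all cases $m(\Lambda)\geq\min\{\dist(x,J),m(\Lambda')\}$, and the lemma follows.
\end{proof}

\subsection{Residues}\label{residues}

Let $J\subset L$ be compact. Let $F=\sum_{n\geq0}a_nx^{-n}$ be any holomorphic function on $\PP^1(\CC_\infty)\setminus J$ such that, for an integer $k\geq1$,
\begin{equation}\label{moderate}
|F(x)|\ll\max\{1,\dist(x,J)^{-k}\}.
\end{equation}
Let $B$ be a ball of radius $\delta$, and $x_0\in B$. Every point of the annulus $\delta<|x-x_0|<\delta/|\varpi|$ of $\CC_\infty$ is at distance more than $\delta$ from $L$. For a polynomial $P$, we let $\Res_B(PF)$ be the coefficient of $(x-x_0)^{-1}$ in the Laurent expansion of $PF$ on this annulus. It does not depend on $x_0$.

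By the residue theorem \cite[\S2.3]{FP}, $\Res_B$ is additive when $B$ is cut into smaller balls. So $\Res_U$ is defined for every compact open $U\subset L$, and it vanishes if $U\cap J=\emptyset$. If $B$ contains $J$ and $0$, then
\begin{equation}\label{coefficient-residue}
\Res_B(x^{n-1}F)=a_n,\qquad n\geq1.
\end{equation}
Cauchy's inequality on circles whose radius decreases to $\delta$ gives, uniformly in $j\geq0$ and in the balls of radius $\delta\leq1$,
\begin{equation}\label{cauchy}
|\Res_B((x-x_0)^jF)|\ll\delta^{\,j+1-k}.
\end{equation}

\subsection{Integration of $N$-th powers}

Let $N$ be a power of $p$. An \emph{$N$-distribution} is a finitely additive $\CC_\infty$-valued function $\mu$ on the compact open subsets of $L$, with compact support, such that $|\mu(B)|\ll\delta(B)^{1-N}$ for the balls of radius at most $1$. We put
$$w(B)=\delta(B)^N|\mu(B)|,$$
so that $w(B)\ll\delta(B)$ for these balls.

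\begin{Lemma}\label{integral}
Let $\mu$ be an $N$-distribution, $U\subset L$ a compact open set and $g:U\to\CC_\infty$ a Lipschitz function. Cut $U$ into balls $B$ of radius $\delta$ and choose points $x_B\in B$. As $\delta\to0$, the sums $\sum_Bg(x_B)^N\mu(B)$ tend to a limit $\int_Ug^Nd\mu$ which does not depend on the choices. If $U$ is a ball and $x_0\in U$, then
\begin{equation}\label{error}
\Big|\int_Ug^Nd\mu-g(x_0)^N\mu(U)\Big|\leq\Big(\frac{\Lip(g)}{|\varpi|}\Big)^N\sup_{B\subsetneq U}w(B).
\end{equation}
In particular, for fixed $U$, we have $|\int_Ug^Nd\mu|\ll\max\{\sup|g|,\Lip(g)\}^N$.
\end{Lemma}

\begin{proof}
For a ball $B$, let $\widehat B$ be the ball of radius $\delta(B)/|\varpi|$ containing it. The sums for the radii $\delta$ and $\delta/|\varpi|$ differ by
$$\sum_{\delta(B)=\delta}\big(g(x_B)-g(x_{\widehat B})\big)^N\mu(B).$$
The term indexed by $B$ has absolute value at most $(\Lip(g)/|\varpi|)^Nw(B)=O(\delta)$, whatever the chosen points. All the assertions follow from the ultrametric inequality.
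\end{proof}

\section{Small Laurent coefficients}\label{moments}

The aim of this section is the following result, which contains the analytic part of Theorems A and D.

\begin{Theorem}\label{analytic}
Let $J\subset L$ be compact and let $F=\sum_{n\geq0}a_nx^{-n}$ be holomorphic on $\PP^1(\CC_\infty)\setminus J$ and satisfy (\ref{moderate}). Let $N\geq k$ be a power of $p$ and $M=(q-1)N$. Let $\mathcal C$ be a residue class modulo $M$ which contains some $n>M$ with $a_n\neq0$. Then there exist $s\geq0$ and $0<\rho\leq\max_{x\in J}|x|$ such that $|a_n|\ll\rho^n$ for $n\in\mathcal C$, and such that, for all $X\geq1$ and $T\geq2$,
$$\#\{n\in\mathcal C:\ 1\leq n\leq X,\ |a_n|\leq\rho^nq^{-T}\}\ll\Big(1+\frac XT\Big)(\log T)^s .$$
\end{Theorem}

In \S\ref{reduction} we write the coefficients as moments. In \S\ref{spaces} we introduce the spaces of test functions, and in \S\ref{counting} we use them to count the small moments.

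\subsection{Reduction to moments}\label{reduction}

Let $c\in\{1,\ldots,M\}$ represent $\mathcal C$, and put $\chi(x)=x^{q-1}$.

\begin{Lemma}\label{as-moments}
There is an $\FF_q^\times$-invariant $N$-distribution $\mu$, with support in $\FF_q^\times J$, such that $a_{c+Mm}=\int_L(\chi^m)^Nd\mu$ for all $m\geq0$.
\end{Lemma}

\begin{proof}
Put $\nu(U)=\Res_U(x^{c-1}F)$. By (\ref{cauchy}) and $N\geq k$, this is an $N$-distribution with support in $J$. Fix $m$. Let $B$ be a ball of radius $\delta\leq1$ which meets $J$, and $x_B\in B$. The polynomial $x^{c-1}(\chi(x)^m-\chi(x_B)^m)^N$ is divisible by $(x-x_B)^N$, and its Taylor coefficients at $x_B$ are bounded independently of $B$. By (\ref{cauchy}),
$$\big|\Res_B(x^{c+Mm-1}F)-\chi(x_B)^{mN}\nu(B)\big|\ll\delta^{N+1-k}\leq\delta .$$
We sum over $B$, use (\ref{coefficient-residue}) and let $\delta\to0$. This gives $a_{c+Mm}=\int(\chi^m)^Nd\nu$. As $\chi$ is $\FF_q^\times$-invariant and $q-1=-1$ in $\CC_\infty$, we can take $\mu(U)=-\sum_{\zeta\in\FF_q^\times}\nu(\zeta U)$.
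\end{proof}

If the support of $\mu$ were contained in $\{0\}$, the moments with $m\geq1$ would vanish, contrary to the hypothesis on $\mathcal C$. So the maximum $\rho$ of $|x|$ on the support is positive. After rescaling the variable by an element of $L$ of absolute value $\rho$, we may suppose that the support of $\mu$ lies in $\OO$ and meets $\OO^\times$. We also allow ourselves to multiply $\mu$ by a non-zero constant. We then have, for a constant $c_0>0$,
\begin{equation}\label{normalized}
|a_{c+Mm}|=c_0\,\rho^{\,c+Mm}|b_m|,\qquad b_m=\int_{\OO}(\chi^m)^Nd\mu .
\end{equation}
On $\OO$ the function $\chi^m$ has supremum and Lipschitz constant at most $1$. On $\varpi\OO$ both are $O(|\varpi|^m)$. By Lemma \ref{integral},
\begin{equation}\label{unit-part}
|b_m|\ll1,\qquad\Big|b_m-\int_{\OO^\times}(\chi^m)^Nd\mu\Big|\ll|\varpi|^{Nm}.
\end{equation}

The moments over the whole of $\OO^\times$ may be small. The next lemma gives a ball on which this never happens.

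\begin{Lemma}\label{good-ball}
There is a ball $B_0\subset\OO^\times$ such that $|\int_{B_0}(\chi^m)^Nd\mu|=|\mu(B_0)|\neq0$ for all $m\geq0$.
\end{Lemma}

\begin{proof}
On the balls contained in $\OO^\times$ the function $w$ is not identically zero, and it tends to zero with the radius. So it attains a positive maximum. Among the balls where it does, let $B_0$ be one of least radius. Then $\sup_{B\subsetneq B_0}w(B)<w(B_0)$. Since $\delta(B_0)\leq|\varpi|$, the error in (\ref{error}) for $g=\chi^m$ is less than $|\varpi|^{-N}w(B_0)\leq|\mu(B_0)|$. The main term has absolute value $|\mu(B_0)|$.
\end{proof}

\subsection{Spaces of test functions}\label{spaces}

Write $\delta(B_0)=|\varpi|^t$, with $t\geq1$. On the Lipschitz functions $g:\OO^\times\to\CC_\infty$ we use the submultiplicative norm
$$\|g\|=\max\{\sup|g|,\ |\varpi|^t\Lip(g)\},$$
and we put
$$I(g)=\Big(\int_{\OO^\times}g^Nd\mu\Big)^{1/N}.$$
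Since $N$ is a power of $p$, the map $I$ is $\CC_\infty$-linear. By Lemma \ref{integral} we can scale $\mu$ so that $|I(g)|\leq\|g\|$ for all $g$.

Let $\mathcal F$ be the $\FF_q$-algebra of $\FF_q$-valued functions on the finite group
$$G=\OO^\times/\FF_q^\times(1+\varpi^t\OO).$$
We view its elements as functions on $\OO^\times$. They have norm at most $1$, and so has $\chi$.

For an integer $d\geq0$ we expand $\chi(x)^d=\sum_{l\geq0}\psi_l(x)\varpi^l$, with $\psi_l(x)\in\FF_q$. Here $\psi_0=1$, and $\psi_l\in\mathcal F$ for $l<t$. For $0\leq j<t$ we have
\begin{equation}\label{digit-expansion}
\chi^d=\sum_{l=0}^{j}\psi_l\varpi^l+\varpi^{j+1}\eta\qquad\text{with }\|\eta\|\leq1.
\end{equation}
Indeed $\eta$ has values in $\OO$, which gives the Lipschitz bound for points at distance more than $|\varpi|^t$. For closer points $x,x'$ the $\psi_l$ with $l\leq j$ agree, so that $|\eta(x)-\eta(x')|\leq|\varpi|^{-j-1}|x-x'|$.

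For integers $\ell,m\geq0$ we define the $\FF_q$-vector space
$$V_\ell(m)=\{\varphi\in\mathcal F:\ |I(\chi^m\varphi)|\leq|\varpi|^{p^\ell}\}.$$

\begin{Lemma}\label{first-properties}
The following properties hold.
\begin{enumerate}
\item $V_{\ell+1}(m)\subset V_\ell(m)$.
\item $V_\ell(m)$ depends only on the class of $m$ modulo $p^\ell$.
\item There is $\ell_0$ such that $V_{\ell_0}(m)\neq\mathcal F$ for all $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is clear. Raising (\ref{digit-expansion}) with $j=0$ to the power $p^\ell$ gives $\|\chi^{dp^\ell}-1\|\leq|\varpi|^{p^\ell}$, whence (2). For (3), let $\varphi_0\in\mathcal F$ be the characteristic function of $\FF_q^\times B_0$. This set is the disjoint union of the $q-1$ balls $\zeta B_0$. By the invariance of $\mu$ and Lemma \ref{good-ball}, $|I(\chi^m\varphi_0)|^N=|\mu(B_0)|$ for all $m$. It suffices to take $\ell_0$ with $|\varpi|^{Np^{\ell_0}}<|\mu(B_0)|$.
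\end{proof}

Fix an integer $\kappa\geq1$ with $p^\kappa\geq t$. The next lemma is the key step.

\begin{Lemma}\label{branching}
Let $m,m'\geq0$ with $v_p(m-m')=i<\infty$. Suppose that $V_{i+\kappa}(m)$ and $V_{i+\kappa}(m')$ are the same space $V$, that $1\in V$ and that $V\neq\mathcal F$. Then $V_i(m)\neq V$.
\end{Lemma}

\begin{proof}
Since $V_i(m)=V_i(m')$, we may suppose that $m'=m+dp^i$ with $d>0$ prime to $p$. We use (\ref{digit-expansion}) for this $d$ and put $\phi_l=\psi_l^{p^i}$.

The map $\chi^d$ induces a bijection from $G$ onto the $p$-group $(1+\varpi\OO)/(1+\varpi^t\OO)$. So the functions $\phi_1,\ldots,\phi_{t-1}$ separate the points of $G$, and they generate the unital algebra $\mathcal F$. As $1\in V\neq\mathcal F$, the space $V$ is not stable under multiplication by all of them. Let $j$ be the least index with $\phi_jV\not\subset V$, so that $1\leq j<t$. Choose $\varphi\in V$ with $\phi_j\varphi\notin V$.

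We raise (\ref{digit-expansion}) to the power $p^i$, multiply by $\chi^m\varphi$ and apply $I$. This gives
$$\varpi^{jp^i}I(\chi^m\phi_j\varphi)=I(\chi^{m'}\varphi)-\sum_{l<j}\varpi^{lp^i}I(\chi^m\phi_l\varphi)-\varpi^{(j+1)p^i}I(\chi^m\eta^{p^i}\varphi).$$
The last term has absolute value at most $|\varpi|^{(j+1)p^i}$. We have $\varphi\in V_{i+\kappa}(m')$, and $\phi_l\varphi\in V_{i+\kappa}(m)$ for $l<j$. So the other terms on the right have absolute value at most $|\varpi|^{p^{i+\kappa}}\leq|\varpi|^{(j+1)p^i}$. Hence $|I(\chi^m\phi_j\varphi)|\leq|\varpi|^{p^i}$, which means that $\phi_j\varphi\in V_i(m)$.
\end{proof}

\subsection{Counting}\label{counting}

\begin{Proposition}\label{few-classes}
For $\ell\geq1$, the integers $m\geq0$ with $|I(\chi^m)|\leq|\varpi|^{p^\ell}$ form $O(\ell^{\,\dim\mathcal F})$ residue classes modulo $p^\ell$.
\end{Proposition}

\begin{proof}
We may suppose that $\ell\geq\ell_0$. By Lemma \ref{first-properties} we can write $V_i(R)$ for a class $R$ modulo $p^i$. We have to count the set $Z$ of classes $R$ modulo $p^\ell$ with $1\in V_\ell(R)$. We prove the following claim by induction on $e$: if $R$ is a class modulo $p^i$, with $\ell_0\leq i\leq\ell$ and $\dim V_i(R)\leq e$, then $R$ contains at most $(p^{\kappa+1}(\ell+1))^e$ members of $Z$. The proposition follows by taking $i=\ell_0$.

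Put $V=V_i(R)$, so that $V\neq\mathcal F$. If $1\notin V$, then $R$ contains no member of $Z$; this covers the case $e=0$. Suppose now that $1\in V$. For $i\leq j\leq\ell$, call a class $R'\subset R$ modulo $p^j$ \emph{full} if $V_j(R')=V$.

Let $m,m'$ lie in full classes modulo $p^j$, and suppose that $i'=v_p(m-m')\leq j-\kappa$. We have $i'\geq i$, and $V_{i''}(m)=V_{i''}(m')=V$ for every $i''$ between $i$ and $j$. Taking $i''=i'$ and $i''=i'+\kappa$ contradicts Lemma \ref{branching}. Thus $v_p(m-m')>j-\kappa$, and there are at most $p^\kappa$ full classes modulo $p^j$.

At most $p^\kappa$ members of $Z$ in $R$ are full. Any other one lies in a class modulo some $p^{j+1}$ which is not full but is contained in a full class modulo $p^j$. There are at most $\ell p^{\kappa+1}$ such classes, and their spaces have dimension at most $e-1$. The induction hypothesis applies to each of them, and the claim follows.
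\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
The bound $|a_n|\ll\rho^n$ follows from (\ref{normalized}) and (\ref{unit-part}). For the count we may suppose that $T$ is large. By (\ref{normalized}), it suffices to count the $m\leq X$ with $|b_m|\leq c_0^{-1}q^{-T}$. Call these $m$ \emph{small}.

Let $\ell_1$ be the largest integer with $c_0^{-1}q^{-T}\leq|\varpi|^{Np^{\ell_1}}$, so that $T\ll p^{\ell_1}\ll T$. By (\ref{unit-part}) there is a constant $c_1$ with the following property: if $1\leq\ell\leq\ell_1$ and $m\geq c_1p^\ell$ is small, then $|I(\chi^m)|\leq|\varpi|^{p^\ell}$.

We apply Proposition \ref{few-classes}, with $e=\dim\mathcal F$. For $1\leq\ell<\ell_1$, the interval $[c_1p^\ell,c_1p^{\ell+1})$ contains $O(\ell^e)$ small integers. The interval $[c_1p^{\ell_1},X]$ contains $O(\ell_1^e(1+X/T))$ of them, and $O(1)$ integers lie below $c_1p$. The theorem follows, with $s=e+1$.
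\end{proof}

\section{Divided derivatives and the digit rule}\label{digits}

We return to a modular form $f$ as in \S\ref{forms}. The main result of this section is a stronger version of Theorem B.

\begin{Theorem}\label{digit-rule}
Let $Q$ be any power of $p$, and let $n_1\geq1$ be such that $a_{n_1}\neq0$. Suppose that $n\equiv n_1\pmod{q-1}$ and $\langle n_1-1\rangle_Q\preceq\langle n-1\rangle_Q$. Then the class of $n$ modulo $(q-1)Q$ contains infinitely many indices of non-zero coefficients.
\end{Theorem}

The part of the expansion belonging to one class modulo $Q$ is a polynomial in $x$ whose coefficients are divided derivatives of $f$. We show that such a polynomial can vanish only term by term. This is in the spirit of Mahler's theorem on the algebraic independence of the exponential function from a modular function and its derivatives \cite{MAH}. For the general theory of divided derivatives in rank two, see Bosser and Pellarin \cite{BOS}.

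\subsection{Extracting a residue class}

Let $D_l$ and $\partial_j$ be the divided derivatives with respect to $\omega_1$ and to $x$, with $\omega'$ fixed:
$$f(\omega_1+\varepsilon,\omega')=\sum_{l\geq0}(D_lf)\varepsilon^l,\qquad F(x+\varepsilon)=\sum_{j\geq0}(\partial_jF)\varepsilon^j .$$
The inverse of $e_{\Lambda'}$ near $0$ is the series $\log(\varepsilon)=-\sum_{i\geq0}E_{q^i-1}(\omega')\varepsilon^{q^i}$, where $E_0=-1$; see \cite[\S1]{GEK26}. We write $\log(\varepsilon)^l=\sum_jc_{j,l}(\omega')\varepsilon^j$. Since $e_{\Lambda'}$ is additive, $F(x+\varepsilon)=f(\omega_1+\log\varepsilon,\omega')$, and therefore
\begin{equation}\label{chain}
\partial_jF=\sum_{l\leq j}c_{j,l}\,D_lf .
\end{equation}

For $0\leq y<Q$ we put $H_y=\partial_{Q-1}(x^yF)$, a holomorphic function on $\Omega^r$. For any integer $m$, the image of $\binom m{Q-1}$ in $\FF_p$ is $1$ if $m\equiv-1\pmod Q$ and $0$ otherwise. This fact and Leibniz's rule give
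\begin{equation}\label{H}
H_y=\sum_{n\equiv y+1\ (Q)}a_nx^{y-n-Q+1}=\sum_{i\preceq y}\binom yi x^{y-i}\,\partial_{Q-1-i}F ,
\end{equation}
the first equality being valid for large $x$.

\begin{Proposition}\label{termwise}
If $H_y$ vanishes identically, then so does $\partial_{Q-1-i}F$ for every $i\preceq y$. Consequently $H_{y'}$ vanishes identically for every $y'\preceq y$.
\end{Proposition}

The second assertion follows from the first by (\ref{H}). We prove the first separately for $r=2$ and for $r\geq3$.

\subsection{Rank two}

Here we regard $f$, $H_y$ and $\partial_jF$ as functions of $z\in\CC_\infty\setminus K_\infty$. We prove a little more than Proposition \ref{termwise}, for use in Theorem D.

\begin{Lemma}\label{rank-two}
Let $r=2$ and $b\in K$. Suppose that $H_y$ agrees near $b$ with a function $\Psi$ which is holomorphic on a full disc about $b$. Then $\partial_{Q-1-i}F$ is constant for every $i\preceq y$. If $\Psi=0$, these constants are zero.
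\end{Lemma}

\begin{proof}
We can write $f(b+1/v)=v^k\varphi(v)$, where $\varphi$ is periodic under a non-zero ideal $\mathfrak a$ of $A$. Indeed $f$ is invariant under the conjugate of $(\begin{smallmatrix}1&a\\0&1\end{smallmatrix})$ by $(\begin{smallmatrix}b&1\\1&0\end{smallmatrix})$ for all $a$ in such an ideal. With $v'=v/(1+\varepsilon v)$ we have $f(b+1/v+\varepsilon)=v'^k\varphi(v')$. Expanding in $\varepsilon$, we see that each divided derivative of $f$ at $b+1/v$ is a polynomial in $v$ whose coefficients are $\mathfrak a$-periodic functions of $v$. By (\ref{chain}) the same holds for each $\partial_jF$.

Fix $v_0\in\CC_\infty\setminus K_\infty$. There are thus polynomials $R_j\in\CC_\infty[v]$ such that
$$(\partial_jF)(b+1/v)=R_j(v)\qquad\text{for all }v\in v_0+\mathfrak a .$$
Put $\xi(v)=\exp_C(\widetilde\pi(b+1/v))$. By (\ref{H}), for all large $v\in v_0+\mathfrak a$,
\begin{equation}\label{identity}
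\sum_{i\preceq y}\binom yi\xi(v)^{y-i}R_{Q-1-i}(v)=\Psi(b+1/v).
\end{equation}
Both sides are meromorphic at $v=\infty$, so (\ref{identity}) holds identically near that point.

The function $\xi$ is transcendental over $\CC_\infty(v)$, because it is a non-zero entire function of $1/v$ with infinitely many zeros. Hence $\Psi$ determines the polynomials $R_{Q-1-i}$ for $i\preceq y$. They do not depend on $v_0$, and they vanish if $\Psi=0$. As $v_0$ was arbitrary, $\partial_{Q-1-i}F=R_{Q-1-i}(1/(z-b))$. This rational function of $z$ is $A$-periodic, hence constant.
\end{proof}

\subsection{Higher rank}

Let $\widetilde D_l$ be the divided derivatives with respect to $\omega_2$. For $a\in\mathfrak n$ we put $\omega^{(a)}=(\omega_1,\omega_2+a\omega_1,\omega_3,\ldots,\omega_r)$. The following lemma holds for all $r\geq2$.

\begin{Lemma}\label{polynomial}
For fixed $\omega$, the function $a\mapsto(D_lf)(\omega^{(a)})$ on $\mathfrak n$ is a polynomial of degree at most $l$, in which the coefficient of $a^l$ is $(-1)^l(\widetilde D_lf)(\omega)$. Moreover, $D_lf$ vanishes identically if and only if $\widetilde D_lf$ does.
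\end{Lemma}

\begin{proof}
By invariance under $\Gamma(\mathfrak n)$,
$$f(\omega_1+\varepsilon,\ \omega_2+a\omega_1,\ \omega_3,\ldots)=f(\omega_1+\varepsilon,\ \omega_2-a\varepsilon,\ \omega_3,\ldots).$$
Comparing the coefficients of $\varepsilon^l$ gives the first assertion. It shows that $D_lf=0$ implies $\widetilde D_lf=0$. The converse follows by exchanging the first two coordinates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{termwise} for $r\geq3$]
By (\ref{chain}) and (\ref{H}),
$$0=H_y=\sum_{l<Q}C_l\cdot D_lf,\qquad C_l=\sum_{i\preceq y}\binom yi x^{y-i}c_{Q-1-i,l}(\omega').$$
Let $\mathcal L$ be the set of $l<Q$ for which neither $C_l$ nor $D_lf$ vanishes identically. We claim that $\mathcal L$ is empty.

Suppose not. The holomorphic functions on $\Omega^r$ form an integral domain. So, by Lemma \ref{polynomial}, we can fix $\omega$ with $C_l(\omega)\neq0$ and $(\widetilde D_lf)(\omega)\neq0$ for all $l\in\mathcal L$. Let $\Lambda''=A\omega_3+\cdots+A\omega_r$, let $W''$ be its $K_\infty$-span, and put $u'=1/e_{\Lambda''}(v)$.

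We let the second coordinate $v$ vary in $\CC_\infty\setminus W''$, with the other coordinates fixed. Then $C_l$ is a polynomial in $e_{Av+\Lambda''}(\omega_1)$ and in Eisenstein series of the lattice $Av+\Lambda''$. These are holomorphic $\Lambda''$-periodic functions of $v$. Their defining product and series show that they are bounded when $\dist(v,W'')$ is large, that is, when $u'$ is small. So $C_l$ is a convergent power series in $u'$. For $l\in\mathcal L$ this series is non-zero, since $C_l$ does not vanish at $v=\omega_2$ and $\CC_\infty\setminus W''$ is connected. Let $\nu_l$ be its order.

Now take $v=\omega_2+a\omega_1$ with $a\in\mathfrak n$ and $|a|\to\infty$. Let $v_1$ be an element of least absolute value in $v+\Lambda''$. Then $|v_1|\geq\dist(v,W'')\gg|a|$, and $|v_1-\lambda|=\max\{|v_1|,|\lambda|\}$ for all $\lambda\in\Lambda''$. Hence
$$|e_{\Lambda''}(v)|=|v_1|\prod_{\lambda\in\Lambda'',\ 0<|\lambda|<|v_1|}\frac{|v_1|}{|\lambda|}.$$
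Since $r\geq3$, the lattice $\Lambda''$ is infinite. So $u'$ tends to zero faster than any power of $1/|a|$. By Lemma \ref{polynomial}, for $l\in\mathcal L$ and large $a$,
$$|(C_l\cdot D_lf)(\omega^{(a)})|=\gamma_l\,|u'|^{\nu_l}|a|^l$$
with constants $\gamma_l>0$. For large $a$ these numbers are pairwise distinct. Their maximum is then $|H_y(\omega^{(a)})|$, which contradicts $H_y=0$. The claim is proved.

Thus, for each $l<Q$, either $D_lf=0$ or $C_l=0$. In the second case $c_{Q-1-i,l}=0$ for all $i\preceq y$, because $x$ takes infinitely many values when $\omega'$ is fixed. By (\ref{chain}), $\partial_{Q-1-i}F=0$ for all $i\preceq y$.
\end{proof}

\subsection{Proof of Theorem \ref{digit-rule}}

The function
\begin{equation}\label{projection}
-\sum_{\zeta\in\FF_q^\times}\zeta^{n_1}f(\zeta\omega_1,\omega')=\sum_{m\equiv n_1\ (q-1)}a_mu^m
\end{equation}
is again a modular form of weight $k$. Replacing $f$ by it, we can disregard the congruences modulo $q-1$.

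Let $y_1=\langle n-1\rangle_Q+Q\lfloor(n_1-1)/Q\rfloor$. By hypothesis $n_1-1\preceq y_1$. Choose a power $Q_1\geq Q$ of $p$ with $Q_1>y_1$, and let $Q_2\geq Q_1$ be any power of $p$. We apply Proposition \ref{termwise} with $Q_2$ in place of $Q$.

We have $H_{n_1-1}\neq0$ because $a_{n_1}\neq0$. For $0\leq j<Q_2/Q_1$, the integer $y=y_1+jQ_1$ satisfies $n_1-1\preceq y<Q_2$. Hence $H_y\neq0$, and by (\ref{H}) some non-zero coefficient has its index congruent to $y+1$ modulo $Q_2$. We obtain in this way $Q_2/Q_1$ distinct indices, all congruent to $n$ modulo $Q$. Since $Q_2$ is arbitrary, the theorem follows. \qed

\section{Densities and sizes of coefficients}\label{proofs}

We now deduce the results of the introduction. Theorem B is contained in the case $Q=N$ of Theorem \ref{digit-rule}. Taking $n=n_1$ there, we also see that \emph{every active class contains infinitely many indices of non-zero coefficients}.

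\subsection{General forms}

\begin{proof}[Proof of Theorem A]
If no class were active, $f$ would not depend on $\omega_1$. Lemma \ref{polynomial}, applied with each of the other coordinates in the role of $\omega_2$, would then show that $f$ is constant. This is impossible for a non-zero form of positive weight.

Let $\mathcal C$ be an active class, and choose $n>M$ in $\mathcal C$ with $a_n\neq0$. Let $L=\FF_q((\theta^{-1/(r-1)}))$, a field of degree $r-1$ over $K_\infty$. The $K_\infty$-bases of $L$ form a non-empty open subset of $L^{r-1}$ contained in $\Omega^{r-1}$. A holomorphic function on $\Omega^{r-1}$ which vanishes on this subset has zero Taylor series at its points, so it vanishes identically. Hence there is such a basis $\omega'$ with $a_n(\omega')\neq0$.

For this $\omega'$ we have $J\subset L$, so Theorem \ref{analytic} applies by Lemma \ref{growth}. With $T=X$, it shows that $a_m(\omega')=0$ for only $O((\log X)^s)$ indices $m\leq X$ in $\mathcal C$. A fortiori the same bound holds for the indices with $a_m=0$. Summing over the active classes proves the theorem. The bound for the density comes from $N<pk$.
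\end{proof}

\begin{proof}[Proof of Theorem D]
The field $L=K_\infty(\widetilde\pi)=K_\infty((-\theta)^{1/(q-1)})$ has residue field $\FF_q$ and contains $J=\exp_C(\widetilde\pi K_\infty)$. We have $|\widetilde\pi|=q^{q/(q-1)}$, and $\exp_C$ is isometric on the open disc of this radius. So the maximum of $|x|$ on $J$ is $\rho_0=q^{1/(q-1)}$, attained at $\exp_C(\widetilde\pi/\theta)$. Theorem \ref{analytic} applies to every active class $\mathcal C$, and we only have to show that its number $\rho$ equals $\rho_0$.

Suppose that $\rho<\rho_0$. Let $n_1\in\mathcal C$, replace $f$ by the form (\ref{projection}), and take $Q=N$ and $y=\langle n_1-1\rangle_N$. The series in (\ref{H}) then involves exactly the indices in $\mathcal C$, so it converges for $|x|>\rho$. It agrees with $H_y$ near infinity, hence on the connected space $\{|x|>\rho\}\setminus J$. Thus the hypothesis of Lemma \ref{rank-two} holds at $b=1/\theta$. By that lemma and (\ref{H}), $H_y$ is a polynomial in $x$. But its expansion has infinitely many non-zero terms, a contradiction.
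\end{proof}

\subsection{The basic forms}

We need the following published facts. They are in \cite{GEK88} for $r=2$ and in \cite[\S\S1--3]{GEK26} for $r\geq3$; see also \cite{BAS} for the product formula which gives (a).
\begin{itemize}
\item[(a)] The expansion of $h$ involves only exponents $n\equiv1\pmod{q-1}$, and the coefficient of $u$ is non-zero.
\item[(b)] For $0\leq i<d$, the coefficient of $u^{q^d-q^i}$ in $E_{q^d-1}$ is the non-zero function $E_{q^i-1}(\omega')$.
\item[(c)] The coefficient of $u^{q-1}$ in $g_i$ is $\theta-\theta^q$ if $i=1$, and the non-zero function $-g_{i-1}(\omega')^q$ if $2\leq i\leq r$.
\item[(d)] $g_i=(\theta^{q^i}-\theta)E_{q^i-1}+\sum_{1\leq j<i}E_{q^{i-j}-1}\,g_j^{q^{i-j}}$.
\end{itemize}

\begin{proof}[Proof of Theorem C]
By Theorem A it suffices to determine the active integers. For $h$ they are given by (a) and Theorem B. The other basic forms are invariant under $\omega_1\mapsto\zeta\omega_1$ for $\zeta\in\FF_q^\times$, so their expansions involve only multiples of $q-1$.

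Let $f=E_{q^d-1}$ and $Q=q^d$. For $0\neq\lambda\in\Lambda$ and $a\in A$,
$$(\lambda+a\varepsilon)^{1-Q}\equiv(\lambda+a\varepsilon)\lambda^{-Q}\pmod{\varepsilon^Q}.$$
Hence $D_lf=0$ for $1<l<Q$. By (\ref{chain}), $\partial_jF=c_{j,1}D_1f$ for $0<j<Q$, and this is zero unless $j$ is a power of $q$. Now suppose that $a_n\neq0$ and let $j=\langle-n\rangle_Q$. Then $\binom{-n}{j}=1$ in $\FF_p$, so $\partial_jF\neq0$. Therefore $j\in\{0,1,q,\ldots,q^{d-1}\}$. Conversely, (b) and Theorem \ref{digit-rule} show that each of the classes $-q^i$ modulo $Q$, with $0\leq i<d$, contains indices $n\geq1$ of non-zero coefficients. So does the class $0$, because $y\preceq Q-1$ for all $0\leq y<Q$. As $N$ divides $Q$, these are exactly the active integers.

By what we have just proved and (d), the expansion of $g_i$ involves only exponents $n\equiv0,-1\pmod q$. By (c), the integer $n_1=q-1$ is active. If $n\equiv0$ or $-1$ modulo $q$, then $q-2\preceq n-1$. So Theorem B shows that all such multiples $n$ of $q-1$ are active. By Theorem A there are no others.
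\end{proof}

\section{Perspectives on the exceptional zeros}\label{perspectives}

Call $n$ \emph{exceptional} for $f$ if $n$ is active and $a_n=0$. We end with two examples in rank two and with the questions that they suggest. For $a\in A$ monic, let $C_a$ be the Carlitz polynomial. It is monic of degree $|a|$, with derivative $a$. We put $u_a=1/C_a(x)=u^{|a|}+\cdots$.

\subsection{Infinitely many exceptions}

Suppose that $q>2$, and let $P$ be monic and irreducible of degree two. Gekeler's false Eisenstein series is $E=\sum_aau_a$, the sum being over the monic polynomials \cite[\S8]{GEK88}. The function
$$f(z)=E(z)-PE(Pz)=\sum_{P\nmid a}au_a$$
is a modular form of weight two for $\Gamma_0(P)$. We have $au_a=\sum_\lambda1/(x-\lambda)$, where $\lambda$ runs over the roots of $C_a$. It follows that
$$a_{1+m}=\sum_{P\nmid a}\ \sum_{C_a(\lambda)=0}\lambda^m ,$$
with finitely many non-zero inner sums, and therefore $a_{1+pm}=a_{1+m}^p$.

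Now $a_1=1$, so all $n\equiv1\pmod{q-1}$ are active by Theorem B. On the other hand $a_q=\sum_{\zeta\in\FF_q}(\theta+\zeta)=0$. Hence all the integers $1+(q-1)p^j$ are exceptional. The error term of Theorem A cannot be replaced by $o(\log X)$.

\subsection{An exception for the discriminant}

For $q=2$, Theorem C says that every $n\geq1$ is active for $\Delta$. L\'opez's expansion \cite{LOP} reads $\Delta=\sum_aa^2u_a$ in this case. The monic polynomials of degrees $1$, $2$ and $3$ contribute respectively
$$\theta^8+(\theta+1)^8=1,\qquad(\theta^2+\theta)^2+(\theta^2+\theta+1)^2=1,\qquad\sum_{\deg a=3}a^2=0$$
to the coefficient of $u^8$, and the others contribute nothing. So $a_8=0$, and the literal analogue of Lehmer's conjecture fails.

\begin{Question}
Do $\Delta$ and $h$ have only finitely many exceptional indices?
\end{Question}

The zero set of a linear recurrence sequence in characteristic $p$ is $p$-automatic \cite{DER}. Our argument bounds the number of exceptional indices, but it does not describe them.

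\begin{Question}
Is the set of exceptional indices of a Drinfeld modular form $p$-automatic?
\end{Question}

Finally, our method works at the infinite place, and it says nothing about the reduction of the coefficients modulo a prime of $A$.

\begin{Question}
Let $f$ be a form of rank two with coefficients in $A$, whose reduction modulo a prime $\mathfrak p$ is not constant. Can this reduction be lacunary?
\end{Question}

\end{document}
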